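\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\a{\alpha}
\def\d{\delta}
\def\la{\lambda}
\def\D{\Delta}
\def\tr{{\rm tr\,}}
\def\Sym{{\rm Sym}}

\title{Bilinear forms of Kloosterman sums over arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center} Annotation. \end{center}

{\it\small
Let $A$ be any set of integers of polynomial height. We show that for almost all primes $p$ bilinear forms of Kloosterman sums have a power saving at, and slightly below, the critical size $\sqrt p$, provided that one of the two weights is supported on $A$. The second support and both weights may depend on $p$ in any way, and no structure is required of either support. The proof expresses a fourth moment through elliptic curves over $\Q$ and uses their modularity.}

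\section{Introduction}

Let $p$ be an odd prime and $e(x)=e^{2\pi ix/p}$. For $n,m\in\F_p$ and $\a,\beta:\F_p^*\to\C$ put
\[
K(n,m)=\sum_{x\in\F_p^*}e(nx+mx^{-1})\,,\qquad
S(\a,\beta)=\sum_{n,m}\a(n)\beta(m)K(n,m)\,.
\]
If $\a$ and $\beta$ are supported on sets $A$ and $B$, then orthogonality and the Weil bound give
\begin{equation}\label{f:trivial}
|S(\a,\beta)|\le\|\a\|_2\|\beta\|_2\cdot\min\big\{p,\ 2\sqrt{p|A||B|}\big\}\,.
\end{equation}
The two estimates meet at $|A|=|B|=\sqrt p$, where for bounded weights each is of order $p^{3/2}$. Shkredov \cite[Section 7]{Sh} set the task of going below $p^{3/2}$ for a wide class of weights. Using incidences for modular hyperbolas, he did this for supports of small Wiener norm, such as progressions.

Much is known for intervals. Kowalski, Michel and Sawin \cite{KMS1}, \cite{KMS2} obtained cancellation down to the length $p^{3/8+\varepsilon}$, and Blomer and Pascadi \cite{BP} save $p^{1/32}$ at the length $\sqrt p$. See also \cite{FKMS}, \cite{MQW}, \cite{P}. More general supports appear in \cite{BS}, \cite{Xi}. However, in all results known to us that reach $|A|=|B|=\sqrt p$, at least one support has some arithmetic structure. For arbitrary sets one has the H\"older inequality combined with Deligne's bounds for sums of products \cite{FKM}. As in Karatsuba's estimate for double character sums, this improves on the Weil bound only when one of the sets is larger than $\sqrt p$.

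There is a reason for this. In the field with $q=r^2$ elements the Kloosterman sum at $n,m\in\F_r^*$ equals $2r-K_r(n,m)^2$, where $K_r$ is the sum over $\F_r$. So for the characteristic functions of $A=B=\F_r^*$ the bilinear form equals $(r-1)(r^2-r+1)\sim q^{3/2}$. Hence no argument valid in all finite fields can handle arbitrary sets.

We pass the barrier for arbitrary sets and almost all primes.

\begin{theorem}\label{t:main}
There is an absolute constant $c\in(0,1/8]$ with the following property. Let $L\ge1$, $\d=c/L$, $X\ge X_0(L)$, and let $A\subseteq[1,X^L]$ be any set of integers. Then all primes $p\in(X,2X]$, with at most $X^{1-\d}$ exceptions, satisfy the following. For any $B\subseteq\F_p^*$ and any $\a,\beta:\F_p^*\to\C$ supported on $A\bmod p$ and on $B$, respectively, one has
\begin{equation}\label{f:main}
S(\a,\beta)\ll\|\a\|_2\|\beta\|_2\,|B|^{1/4}\left(p^{3/4}+|A|^{1/2}p^{5/8-\d}\right).
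\end{equation}
\end{theorem}

The exceptional primes depend on $A$ but not on $B$, $\a$ or $\beta$. Since $K(an,m)=K(n,am)$, the bound holds for all kernels $K(an,m)$, $a\in\F_p^*$, at once. Substituting the sizes into \eqref{f:main}, we improve both parts of \eqref{f:trivial}.

\begin{corollary}\label{c:main}
Let $p$ be a non--exceptional prime in Theorem \ref{t:main}. If $|A|,|B|\le p^{1/2+\d}$, then
\[
S(\a,\beta)\ll\|\a\|_2\|\beta\|_2\,p^{1-\d/4}\,.
\]
If $|A|\ge p^{1/4+2\d}$ and $|B|\ge p^{1/2-2\d}$, then
\[
S(\a,\beta)\ll\|\a\|_2\|\beta\|_2\sqrt{p|A||B|}\cdot p^{-\d/2}\,.
\]
\end{corollary}

In particular, there is cancellation for sets which are both smaller than $\sqrt p$ by a power of $p$. Theorem \ref{t:main} follows from a moment estimate, which saves $p^{4\d}$ in the term that comes from the Riemann hypothesis over finite fields.

\begin{theorem}\label{t:moment}
With $A$, $X$, $\d$ as in Theorem \ref{t:main}, for all but at most $X^{1-\d}$ primes $p\in(X,2X]$ and for every $\a:\F_p^*\to\C$ supported on $A\bmod p$, one has
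\begin{equation}\label{f:moment}
\sum_{m\in\F_p^*}\Big|\sum_n\a(n)K(n,m)\Big|^4\ll\|\a\|_2^4\left(p^3+|A|^2p^{5/2-4\d}\right).
\end{equation}
\end{theorem}

These results fall short of the full problem. The set $A$ has to be chosen before the prime, some primes are excluded, and the constant $c$ is small. Whether the barrier can be passed for all pairs of sets modulo every prime remains open.

It is not obvious that averaging over $p$ can help. For the Legendre symbol one could use reciprocity, but to our knowledge no cancellation is known in $\sum_pK(n,m)p^{-1/2}$ for any fixed nonzero integers $n,m$. We therefore remove the Kloosterman sums first. By a finite field analogue of the classical product formula for Bessel functions, the left--hand side of \eqref{f:moment} is controlled by a quadratic form on pairs of elements of $A$. Its coefficients are the Frobenius traces of the curves
\[
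y^2=\big((w-n_1-n_2)^2-4n_1n_2\big)\big((w-n_3-n_4)^2-4n_3n_4\big)\,,\qquad n_1,\dots,n_4\in A\,.
\]
These are elliptic curves over $\Q$ that do not depend on $p$. The weights do depend on $p$, so we bound the operator norm of the form by the trace of its fourth power. This leads to products of four Frobenius traces, and these are coefficients of Rankin--Selberg $L$--functions on $\mathrm{GL}_4\times\mathrm{GL}_4$.

Several ingredients are borrowed. Raising a sum over primes to a high power before applying a large sieve is Linnik's idea, and its use for automorphic forms is due to Duke and Kowalski \cite{DK}, whose argument we follow in Section \ref{sec:sieve}. The appearance of an elliptic curve in a product of four Kloosterman sums parallels the classical evaluation of the integral of four Bessel functions by an elliptic integral. A different passage from Kloosterman sums to quadratic characters, suited to intervals, is the basis of \cite{BP}.

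\section{Notation}

By $\chi$ we denote the Legendre symbol modulo $p$, and by $\cP$ the set of primes in $(X,2X]$. For a function $f$ put $\|f\|_s=(\sum_x|f(x)|^s)^{1/s}$. For a matrix $M$ let $\|M\|$ be its operator norm. Constants in $\ll$ and $O(\cdot)$ are absolute unless a subscript is shown.

If an elliptic curve $E$ over $\Q$ has good reduction at $p$, then we write
\[
|E(\F_p)|=p+1-\sqrt p\,\la_E(p)\,,
\]
so that $|\la_E(p)|\le2$ by the Hasse bound. We extend $\la_E$ multiplicatively to square--free products of such primes. The notation $E\sim E'$ means that $E$ and $E'$ are isogenous over $\overline\Q$, and CM stands for complex multiplication over $\overline\Q$.

\section{Preliminaries}

Let $\Phi_d(x,y)$ be the classical modular polynomial, which vanishes at the $j$--invariants of two curves joined by a cyclic isogeny of degree $d$. Put $\Phi=\prod_{d\le163}\Phi_d$. Up to sign, $\Phi$ is monic in each variable. Recall also that only $13$ rational numbers are $j$--invariants of CM curves.

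\begin{lemma}\label{l:isogeny}
If $E,E'$ are elliptic curves over $\Q$ without CM and $E\sim E'$, then $\Phi(j(E),j(E'))=0$.
\end{lemma}
\begin{proof}
The group ${\rm Hom}_{\overline\Q}(E,E')\cong\Z$ is generated by a cyclic isogeny. The Galois group multiplies this generator by $\pm1$ and hence preserves its kernel. By the theorem of Mazur and Kenku \cite{Mazur}, \cite{Kenku}, a Galois--stable cyclic subgroup of an elliptic curve over $\Q$ has order at most $163$.
\end{proof}

By the modularity theorem \cite{BCDT}, an elliptic curve $E$ over $\Q$ of conductor $N_E$ corresponds to a unitary cuspidal representation $\pi_E$ of $\mathrm{GL}_2$ over $\Q$. It has conductor $N_E$, trivial central character, and an archimedean component that does not depend on $E$. At a good prime its two Satake parameters have modulus one and sum $\la_E(p)$. If $E$ has no CM, then $\pi_E$ is not dihedral. If $\pi_{E'}\cong\pi_E\otimes\psi$ for a character $\psi$, then $\psi^2=1$, and so $E\sim E'$ by Faltings' isogeny theorem \cite{Faltings}.

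The next result is due to Ramakrishnan \cite[Theorems M and 4.1.2]{Ram}.

\begin{theorem}\label{t:Ram}
Let $\pi,\pi'$ be unitary cuspidal non--dihedral representations of $\mathrm{GL}_2$ over $\Q$ which are not twists of each other. Then there is a cuspidal representation $\pi\boxtimes\pi'$ of $\mathrm{GL}_4$ whose local parameters are the tensor products of those of $\pi$ and $\pi'$. Moreover, the adjoint lifts of $\pi$ and $\pi'$ differ at infinitely many primes.
\end{theorem}

We also use the standard analytic properties of Rankin--Selberg $L$--functions, including the convexity bound; see \cite{JPSS}, \cite{MW} and \cite[Chapter 5]{IK}. The conductor of a pair on $\mathrm{GL}_d\times\mathrm{GL}_d$ is at most the $d$--th power of the product of the two conductors \cite{BH}.

\begin{theorem}\label{t:RS}
Let $\Pi,\Pi'$ be non--isomorphic self--dual cuspidal representations of $\mathrm{GL}_4$ over $\Q$ with trivial central characters, fixed archimedean components, and conductors at most $Q$. Then the finite part
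\[
L(s,\Pi\times\Pi')=\prod_p\prod_{i=1}^{16}(1-\theta_i(p)p^{-s})^{-1}\,,\qquad|\theta_i(p)|\le p\,,
\]
is entire, and $L(s,\Pi\times\Pi')\ll(Q(2+|s|))^{O(1)}$ for ${\rm Re}\,s\ge3/4$. At a prime where both representations are unramified, the $\theta_i(p)$ are the pairwise products of their Satake parameters.
\end{theorem}

\section{A large sieve for pairs of elliptic curves}\label{sec:sieve}

\begin{lemma}\label{l:four}
Let $E_1,\dots,E_4$ be elliptic curves over $\Q$ without CM such that $E_i\not\sim E_j$ for $i\ne j$. Let $\D\ge2$ be an integer divisible by all their bad primes. Then for any $R\ge1$,
\[
\sum_{(r,\D)=1}\mu^2(r)\la_{E_1}(r)\la_{E_2}(r)\la_{E_3}(r)\la_{E_4}(r)e^{-r/R}\ll R^{3/4}\D^{C_1}\,,
\]
where $C_1>0$ is an absolute constant.
\end{lemma}
\begin{proof}
By Theorem \ref{t:Ram}, the representations $\Pi=\pi_{E_1}\boxtimes\pi_{E_2}$ and $\Pi'=\pi_{E_3}\boxtimes\pi_{E_4}$ are cuspidal. They are self--dual and have trivial central characters and fixed archimedean components. Since $N_{E_i}\le2^83^5\D^2$, their conductors are at most $\D^{O(1)}$.

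Let us check that $\Pi\not\cong\Pi'$. Let $V_i$ be the rational $\ell$--adic Tate module of $E_i$. By Serre's open image theorem \cite{Serre}, the modules $V_i$ and $\Sym^2V_i$ are irreducible; in particular, tensor products of the $V_i$ are semisimple. If $\Pi\cong\Pi'$, then $V_1\otimes V_2\cong V_3\otimes V_4$ by the Chebotarev theorem. Taking exterior squares and removing the common cyclotomic twist, we get
\[
\Sym^2V_1\oplus\Sym^2V_2\cong\Sym^2V_3\oplus\Sym^2V_4\,.
\]
Hence $\Sym^2V_1\cong\Sym^2V_j$ for $j=3$ or $j=4$, and the adjoint lifts of $\pi_{E_1}$ and $\pi_{E_j}$ agree at all but finitely many primes. This contradicts the last part of Theorem \ref{t:Ram}.

Now put $\la=\la_{E_1}\la_{E_2}\la_{E_3}\la_{E_4}$ and write
\[
D(s):=\prod_{p\nmid\D}(1+\la(p)p^{-s})=L(s,\Pi\times\Pi')H(s)\,.
\]
For $p\nmid\D$ we have $|\theta_i(p)|=1$ and $\sum_i\theta_i(p)=\la(p)$, so the Euler factor of $H$ is $1+O(p^{-2{\rm Re}\,s})$. For $p\mid\D$ the factor is $\prod_i(1-\theta_i(p)p^{-s})$, which has modulus at most $(1+p)^{16}$ when ${\rm Re}\,s\ge0$. Thus $H$ is holomorphic for ${\rm Re}\,s>1/2$, and $H(s)\ll\D^{32}$ for ${\rm Re}\,s\ge3/4$. Our sum equals
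\[
\frac1{2\pi i}\int_{{\rm Re}\,s=3}D(s)\Gamma(s)R^s\,ds\,.
\]
It remains to move the contour to ${\rm Re}\,s=3/4$ and to apply Theorem \ref{t:RS}.
\end{proof}

The lemma is useful only when $R$ is a large power of $\D$. Nevertheless, on average over a family it gives information about the much shorter range $\cP$.

\begin{proposition}\label{p:sieve}
Let $L,T\ge1$, and let $I$ be a set with $X^{1/6}\le|I|\le X^L$. For $i\in I$ let $E_i\not\sim E_i'$ be elliptic curves over $\Q$ without CM, whose bad primes divide an integer $\D_i$, $2\le\D_i\le X^L$. Suppose that for each $i$ there are at most $T$ indices $j$ such that one of $E_j,E_j'$ is isogenous over $\overline\Q$ to one of $E_i,E_i'$. Put $\la_i(r)=\la_{E_i}(r)\la_{E_i'}(r)$ if $r$ is square--free and coprime to $\D_i$, and $\la_i(r)=0$ otherwise. Then
\begin{equation}\label{f:sieve}
\sum_{p\in\cP}\Big|\sum_{i\in I}\la_i(p)\Big|\ll_{L,T}|I|X^{1-c_0/L}\,,
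\end{equation}
where $c_0\in(0,1)$ is an absolute constant.
\end{proposition}
\begin{proof}
For suitable signs $\varepsilon_p=\pm1$ the left--hand side of \eqref{f:sieve} equals $\sum_iY_i$, where $Y_i=\sum_{p\in\cP}\varepsilon_p\la_i(p)$. Put $k=\lceil4(2C_1+1)L\rceil$ and $R=(2X)^k$. Expand $Y_i^k$ and separate the tuples with a repeated prime. Since $|\la_i(p)|\le4$, we obtain
\begin{equation}\label{f:power}
Y_i^k=\sum_{r\le R}b(r)\la_i(r)+O_k(X^{k-1})\,,
\end{equation}
where the coefficients $b(r)$ do not depend on $i$ and $|b(r)|\le k!$.

Let $W_{ij}=\sum_r\la_i(r)\la_j(r)e^{-r/R}$. For all $i,j$ we have
\[
|W_{ij}|\le\sum_r\mu^2(r)16^{\omega(r)}e^{-r/R}\ll R\log^{15}R\,.
\]
For a fixed $i$ and all but $T$ indices $j$, Lemma \ref{l:four} with $\D=\D_i\D_j$ gives $W_{ij}\ll R^{3/4}X^{2C_1L}$. By the choice of $k$ we have $|I|X^{2C_1L}\le R^{1/4}$, and so $\sum_j|W_{ij}|\ll_TR\log^{15}R$. Hence for any complex numbers $z_i$,
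\[
\sum_{r\le R}\Big|\sum_iz_i\la_i(r)\Big|^2\ll\sum_{i,j}z_i\overline{z_j}W_{ij}\ll_TR\log^{15}R\cdot\sum_i|z_i|^2\,.
\]
A matrix and its transpose have the same norm. Therefore
\[
\sum_i\Big|\sum_{r\le R}b(r)\la_i(r)\Big|^2\ll_TR\log^{15}R\cdot\|b\|_2^2\ll_{k,T}X^{2k}\log^{15}X\,.
\]
Together with \eqref{f:power} and $|I|\ge X^{1/6}$ this gives
\[
\sum_i|Y_i|^{2k}\ll_{k,T}X^{2k}\log^{15}X+|I|X^{2k-2}\ll|I|X^{2k-1/7}\,.
\]
By the H\"older inequality $\sum_i|Y_i|\ll_{k,T}|I|X^{1-1/(14k)}$. Since $k\ll L$, the result follows.
\end{proof}

\section{Elliptic curves attached to a set}\label{sec:curves}

Let $A\subseteq[1,X^L]$ be a set of integers, $N=|A|$, and let $\cU$ be the set of two--element subsets of $A$. For any $n_1,n_2$ put
\[
Q_{n_1,n_2}(w)=(w-n_1-n_2)^2-4n_1n_2\,.
\]
The discriminant of this polynomial is $16n_1n_2$. For $u=\{n_1,n_2\}\in\cU$ we denote it by $Q_u$. Its roots are $\sigma(u)^2$ and $\tau(u)^2$, where
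\[
\sigma(u)=\sqrt{n_1}+\sqrt{n_2}\ >\ \tau(u)=|\sqrt{n_1}-\sqrt{n_2}|\,.
\]
For $u,v\in\cU$ let $\D(u,v)$ be the discriminant of the monic quartic $Q_uQ_v$. It is an even integer, and $|\D(u,v)|\le(4X^L)^{12}$ because all four roots lie in $[0,4X^L]$.

If $\D(u,v)\ne0$, then the smooth projective model of $y^2=Q_u(w)Q_v(w)$ has genus one and two rational points at infinity. So it is an elliptic curve $E(u,v)$ over $\Q$. It has good reduction at any $p\nmid\D(u,v)$, and counting its points we get
\begin{equation}\label{f:count}
\sum_{w\in\F_p}\chi(Q_u(w)Q_v(w))=-\sqrt p\,\la_{E(u,v)}(p)-1\,.
\end{equation}
Define a real symmetric matrix $M_p$, indexed by $\cU\times\cU$, by
\[
M_p(u,v)=\la_{E(u,v)}(p)\ \mbox{ if }p\nmid\D(u,v)\,,\qquad M_p(u,v)=0\ \mbox{ otherwise.}
\]
Its diagonal is zero, and the Hasse bound gives $\|M_p\|\le N^2$. We will improve this for almost all $p$. First we show that isogenies between our curves are rare, whatever the set $A$ is.

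\begin{lemma}\label{l:family}
Let $u_1,u_2\in\cU$, $\sigma(u_1)\ne\sigma(u_2)$, and let $n'\in A$. Then there is a set $I\subseteq A\setminus\{n'\}$ with $|A\setminus I|=O(1)$ such that for $n\in I$ the curves
\[
E_n=E(u_1,\{n,n'\})\,,\qquad E_n'=E(u_2,\{n,n'\})
\]
are defined, have no CM, and satisfy $E_n\not\sim E_n'$. Moreover, for any $n\in I$ there are $O(1)$ elements $\tilde n\in I$ such that one of $E_{\tilde n},E_{\tilde n}'$ is isogenous over $\overline\Q$ to one of $E_n,E_n'$.
\end{lemma}
\begin{proof}
Regard $n$ as a variable. For $i=1,2$ the coefficients of the quartic $Q_{u_i}Q_{n,n'}$ are polynomials in $n$ of degree at most two. Write $n=x^2$ and $n'=z^2$ with $x,z>0$. Then the roots of this quartic are
\[
\tau(u_i)^2\,,\quad\sigma(u_i)^2\,,\quad(x-z)^2\,,\quad(x+z)^2\,.
\]
They are distinct when $x>\sigma(u_i)+z$. Hence the discriminant is a nonzero polynomial in $n$, and the $j$--invariant $j_i(n)$ is a rational function of $n$. Both have degree $O(1)$.

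At $x=\sigma(u_i)+z$ the two middle roots coincide, and there are no other coincidences. So the cross--ratio of the roots degenerates, and $j_i$ has a pole at $n=(\sigma(u_i)+z)^2$. In particular, $j_1$ and $j_2$ are not constant.

We can assume that $\sigma(u_1)>\sigma(u_2)$. At $n=(\sigma(u_1)+z)^2$ the function $j_1$ has a pole, whereas $j_2$ is finite, because the roots of the second quartic are distinct there. As $\Phi$ is monic up to sign in the first variable, $\Phi(j_1(n),j_2(n))$ has a pole at this point. Thus it is a nonzero rational function of degree $O(1)$.

Delete from $A$ the element $n'$, the zeros of the two discriminants, the zeros of $\Phi(j_1(n),j_2(n))$, and all $n$ for which $j_1(n)$ or $j_2(n)$ is one of the $13$ CM values. This removes $O(1)$ elements, and the first claim follows from Lemma \ref{l:isogeny}. By the same lemma, any $\tilde n$ in the second claim satisfies $\Phi(j_i(n),j_l(\tilde n))=0$ for some $i,l\in\{1,2\}$. For a fixed $n$ this leaves $O(1)$ values of $j_l(\tilde n)$, and hence $O(1)$ values of $\tilde n$.
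\end{proof}

\begin{proposition}\label{p:norm}
Put $\d=c_0/(800L)$. Let $X\ge X_0(L)$ and $N\ge X^{1/5}$. Then
\[
\|M_p\|\le N^2X^{-4\d}
\]
for all but at most $X^{1-\d}$ primes $p\in\cP$.
\end{proposition}
\begin{proof}
Put $Z_p(u_1,u_2)=\sum_{v\in\cU}M_p(u_1,v)M_p(u_2,v)$, so that $|Z_p(u_1,u_2)|\le2N^2$. Then
\begin{equation}\label{f:trace}
\|M_p\|^4\le\tr(M_p^4)=\sum_{u_1,u_2}Z_p(u_1,u_2)^2\le2N^2\sum_{u_1,u_2}|Z_p(u_1,u_2)|\,.
\end{equation}
Suppose that $\sigma(u_1)\ne\sigma(u_2)$, and write
\[
Z_p(u_1,u_2)=\frac12\sum_{n'\in A}\ \sum_{n\in A\setminus\{n'\}}M_p(u_1,\{n,n'\})M_p(u_2,\{n,n'\})\,.
\]
Fix $n'$, take the set $I$ from Lemma \ref{l:family}, and for $n\in I$ put
\[
\D_n=|\D(u_1,\{n,n'\})\D(u_2,\{n,n'\})|\,.
\]
For large $X$ we have $2\le\D_n\le X^{25L}$ and $X^{1/6}\le|I|\le X^L$. So Proposition \ref{p:sieve} applies with $25L$ in place of $L$ and with $T=O(1)$. The summand above is exactly $\la_n(p)$, and $c_0/(25L)=32\d<1/5$. Adding the $O(1)$ deleted values of $n$ and summing over $n'$, we obtain
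\[
\sum_{p\in\cP}|Z_p(u_1,u_2)|\ll_LN\big(NX^{1-32\d}+X\big)\ll N^2X^{1-32\d}\,.
\]
There are at most $N^3$ pairs with $\sigma(u_1)=\sigma(u_2)$, because three of the four elements determine the last one. For these pairs we use the trivial bound. Now \eqref{f:trace} gives
\[
\sum_{p\in\cP}\|M_p\|^4\ll_LN^8X^{1-32\d}+N^7X\ll N^8X^{1-32\d}\,.
\]
Hence the number of $p\in\cP$ with $\|M_p\|>N^2X^{-4\d}$ is $O_L(X^{1-16\d})$, which is at most $X^{1-\d}$ for large $X$.
\end{proof}

\section{On bilinear forms over arbitrary sets}

It remains to connect Kloosterman sums with the matrix $M_p$. This step works for every odd prime.

\begin{lemma}\label{l:product}
For any $n_1,n_2,m\in\F_p^*$ one has
\[
K(n_1,m)K(n_2,m)=p\cdot1_{n_1=n_2}+\sum_{w\in\F_p}\chi(Q_{n_1,n_2}(w))K(w,m)\,.
\]
\end{lemma}
\begin{proof}
Write the variable of the second Kloosterman sum as $xt$. Then the product equals
\[
\sum_{t\in\F_p^*}\ \sum_{x\in\F_p^*}e\big((n_1+n_2t)x+m(1+t^{-1})x^{-1}\big)\,.
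\]
Put $w(t)=(n_1+n_2t)(1+t^{-1})$. If neither factor of $w(t)$ vanishes, then rescaling $x$ shows that the inner sum is $K(w(t),m)$. If exactly one vanishes, then the inner sum is $-1=K(0,m)$. Both vanish only for $t=-1$ and $n_1=n_2$, and then the inner sum is $p+K(0,m)$. Thus
\[
K(n_1,m)K(n_2,m)=p\cdot1_{n_1=n_2}+\sum_{t\in\F_p^*}K(w(t),m)\,.
\]
The equation $w(t)=w$ is equivalent to $n_2t^2+(n_1+n_2-w)t+n_1=0$. It has $1+\chi(Q_{n_1,n_2}(w))$ solutions, all nonzero. Finally, $\sum_{w\in\F_p}K(w,m)=0$.
\end{proof}

\begin{proposition}\label{p:moment}
Let $p$ be an odd prime, and let $\a:\F_p^*\to\C$ be supported on $A\bmod p$. Put $F(m)=\sum_n\a(n)K(n,m)$. Then
\[
\sum_{m\in\F_p^*}|F(m)|^4\ll\|\a\|_2^4\left(p^3+p^{5/2}\|M_p\|+p^2N^2\right).
\]
\end{proposition}
\begin{proof}
Choose $A'\subseteq A$ containing one representative of each nonzero class in $A\bmod p$, and regard $\a$ as a function on $A'$. Kloosterman sums are real, so for $m\ne0$ Lemma \ref{l:product} gives
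\[
|F(m)|^2=p\|\a\|_2^2+\sum_wG(w)K(w,m)\,,
\]
where
\[
G(w)=\sum_{n_1,n_2\in A'}\a(n_1)\overline{\a(n_2)}\,\chi(Q_{n_1,n_2}(w))\,.
\]
Applying the Parseval identity twice, we get
\[
\sum_{m\in\F_p}\Big|\sum_wG(w)K(w,m)\Big|^2=p\sum_{x\ne0}\Big|\sum_wG(w)e(wx)\Big|^2\le p^2\|G\|_2^2\,.
\]
The terms with $n_1=n_2$ contribute at most $\|\a\|_2^2$ to $|G(w)|$. The other terms form the sum $G_0(w)=\sum_{u\in\cU}\gamma(u)\chi(Q_u(w))$. Here $\gamma(\{n_1,n_2\})=2\,{\rm Re}\,(\a(n_1)\overline{\a(n_2)})$ for pairs in $A'$, and $\gamma=0$ on the other pairs. Thus $\|\gamma\|_2^2\le2\|\a\|_2^4$ and
\begin{equation}\label{f:G0}
\sum_{m\ne0}|F(m)|^4\ll p^3\|\a\|_2^4+p^2\|G_0\|_2^2\,.
\end{equation}

We claim that for distinct pairs $u,v\subseteq A'$,
\begin{equation}\label{f:entry}
\sum_w\chi(Q_u(w)Q_v(w))=-\sqrt p\,M_p(u,v)+O(1)\,.
\end{equation}
If $p\nmid\D(u,v)$, this is \eqref{f:count}. Let $p\mid\D(u,v)$. Modulo $p$ the polynomials $Q_u$ and $Q_v$ are separable. They are also distinct, since $Q_{n_1,n_2}$ determines $n_1+n_2$ and $n_1n_2$. So they have exactly one common root $w_0$, which lies in $\F_p$, and $Q_uQ_v=(w-w_0)^2g(w)$ with $g$ a monic separable quadratic. The sum in \eqref{f:entry} equals $-1-\chi(g(w_0))=O(1)$, and $M_p(u,v)=0$. This proves the claim.

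Expanding the square and using \eqref{f:entry}, we obtain
\[
\|G_0\|_2^2\le p\|\gamma\|_2^2+\sqrt p\,\|M_p\|\|\gamma\|_2^2+O(\|\gamma\|_1^2)\ll\|\a\|_2^4\left(p+\sqrt p\,\|M_p\|+N^2\right).
\]
Substituting this into \eqref{f:G0}, we get the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:moment}]
Take $c=c_0/800$. If $N<X^{1/5}$, then $\|M_p\|\le N^2\le\sqrt p$, and Proposition \ref{p:moment} gives the bound $O(p^3\|\a\|_2^4)$ for every $p\in\cP$. If $N\ge X^{1/5}$, discard the exceptional primes of Proposition \ref{p:norm}. For the remaining primes,
\[
p^{5/2}\|M_p\|+p^2N^2\ll N^2p^{5/2-4\d}\,,
\]
and Proposition \ref{p:moment} gives \eqref{f:moment}. The matrix $M_p$ depends only on $A$ and $p$, so the same primes serve for all $\a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the H\"older inequality,
\[
|S(\a,\beta)|\le\|\beta\|_{4/3}\Big(\sum_{m\ne0}|F(m)|^4\Big)^{1/4}\,,\qquad\|\beta\|_{4/3}\le|B|^{1/4}\|\beta\|_2\,.
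\]
Now \eqref{f:main} follows from \eqref{f:moment}.
\end{proof}

\end{document}
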